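# Quasinormal modes, shadows and graviton–photon conversion of 5D electrically charged Bardeen black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quasinormal modes (QNMs) of the 5D electrically charged Bardeen black hole, keeping the coupling between gravity and nonlinear electrodynamics. We derive the scalar-type master equations in every dimension. In five dimensions we prove asymptotic formulas, at large multipole number $l$, for all scalar-type QNMs near the frequencies predicted by the shadows. The electromagnetic modes follow an optical shadow that is smaller than the geodesic one. The gravitational modes follow the geodesic shadow for charges below $q_1\approx0.6012\sqrt\mu$. Above $q_1$ only the fundamental mode survives, with an oscillating correction of order $l^{-1/2}$. All its overtones are replaced by a line of modes whose damping rate tends to the Lyapunov exponent and whose spacing is proportional to $1/\ln l$. The cause is graviton–photon conversion at the radius where birefringence vanishes. The leading greybody factor is unaffected. Above $q_2=(6/25)^{1/3}\sqrt\mu$ the exterior is unstable.

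## I. Introduction

The eikonal QNMs of a static black hole are expected to form the ladder

$$\omega\simeq\frac{l+(D-3)/2}{R_s}-i\left(n+\tfrac12\right)\lambda,\qquad n=0,1,2,\dots,\tag{1}$$

where $R_s$ is the shadow radius and $\lambda$ is the Lyapunov exponent of the circular null geodesic [1]. Jusufi, Amir, Ali and Maharaj [2] examined this connection for the 5D electrically charged Bardeen black hole [3]. Using sixth-order WKB formulas, they found damped modes, with electromagnetic fields oscillating more slowly than scalar fields. Their potentials describe test fields. On a charged background, however, the electromagnetic field mixes with the metric and feels the nonlinearity of its own Lagrangian.

Coupled equations are known for Maxwell theory in all dimensions [4] and for nonlinear electrodynamics in four dimensions [5]. In the latter case the eikonal spectrum has been described by separate ladders for the spacetime metric and an optical metric [6]. Approximation schemes for coupled systems are given in [7]. For higher-dimensional regular black holes, recent papers list the coupled problem as open [8, 9].

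Equation (1) is known to fail when waves do not follow null geodesics, and additional branches can accompany it [10]. Overtones can also be destabilized by modifying the potential by hand [11]. We prove a different kind of failure. The background is an unmodified analytic solution of Einstein's equations with one circular null geodesic. Gravitons follow null geodesics, and the $n=0$ mode obeys (1). Nevertheless, none of the modes with $n\geq1$ exists in the scalar-type sector at large $l$.

The closest mathematical work concerns two effects. Conversion between crossing trajectories generates resonances [12], and homoclinic orbits of a scalar barrier produce resonances with logarithmic spacing [13]. Here the two occur together. Since those theorems do not cover our system, we give a direct proof.

Section II describes the background. Section III derives the QNMs, Sec. IV treats the greybody factors, and Sec. V discusses the shadow. Section VI concludes. The action is reduced in the Appendix.

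## II. 5D electrically charged Bardeen black holes

Let $D=m+2$. We use the Hamiltonian form of nonlinear electrodynamics,

$$S=\frac1{16\pi}\int\sqrt{-g}\,\big[R-2\rho(|P|)\big],\qquad dP=0 .\tag{2}$$

The $m$-form $P$ is proportional to $\mathcal L_{\mathcal F}*F$, and $\rho=2\mathcal L-4\mathcal F\mathcal L_{\mathcal F}$. This form remains single-valued where $\mathcal L(\mathcal F)$ branches.

On the background, $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega_m^2$, and $P$ is the volume form of the unit sphere. The field equation is $m[r^{m-1}(1-f)]'=2\rho r^m$. Define

$$\sigma=-\frac{r\rho'}m,\quad B=\sigma r^m,\quad \kappa=-\frac{rB'}{mB},\quad W_1=\frac f{r^2},\quad W_2=\kappa W_1 ,$$

and assume $\sigma>0$. We will see that $W_1$ is the ray potential of gravitons and $W_2$ is that of scalar-type photons.

For the black hole of [2, 3], $m=3$. Write $q$ for the charge parameter $q_e$, and put $y=r^3/q^3$ and $M=\mu/q^2$. Then $\rho=6\mu q^3(r^3+q^3)^{-7/3}$ and

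$$f=1-\frac{My^{2/3}}{(1+y)^{4/3}},\qquad \sigma r^2=\frac{14\,y\,(1-f)}{(1+y)^2},\qquad \kappa=\frac{4y-6}{3(1+y)} .\tag{3}$$

We consider non-extremal black holes, $0<q<2^{-2/3}\sqrt\mu\approx0.6300\sqrt\mu$. Equivalently $M>2^{4/3}$, and the horizon lies at some $y>1$.

Let $x$ be the tortoise coordinate, $dx=dr/f$. The function $\kappa$ increases with $r$ and equals 1 at $y=9$. There the two potentials cross transversally. We call this point $x_\times$, and set $x_\times=-\infty$ if it is not outside the horizon.

**Lemma 1.** Outside the horizon:

1. $W_1$ has one critical point $x_1$, a nondegenerate maximum. It satisfies $x_1<x_\times$ if and only if
$$q>q_1:=\big(2\cdot9^{5/3}/10^{7/3}\big)^{1/2}\sqrt\mu\approx0.6012\sqrt\mu .$$
2. Where $W_2>0$, it has one critical point $x_2$, a nondegenerate maximum, and $x_2>\max(x_1,x_\times)$.
3. $W_2(x_2)>W_1(x_1)$.

*Proof.* The derivative of $q^2W_1=y^{-2/3}-M(1+y)^{-4/3}$ has the sign of $M-M_1(y)$, where $M_1=(1+y)^{7/3}/(2y^{5/3})$. This function equals $2^{4/3}$ at $y=1$, decreases until $y=5/2$, and then increases without bound. So there is one simple root $y_1>1$, and $y_1<9$ exactly when $M<M_1(9)$. This proves item 1. Moreover $y_1>7.1$, because $8.1^7<128\cdot7.1^5$.

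For $y\le y_1$ and $\kappa>0$, $W_2$ is a product of positive increasing functions. For $y>7$ its derivative has the sign of

$$(1-f)-\frac12+\frac{7+12/y}{2(8y-27)} .$$

This expression has negative derivative and tends to $-1/2$. It is positive at $y=9$, where $1-f>(9/25)^{2/3}>1/2$. This proves item 2.

If $y_1\ge9$, then $W_2(x_2)>W_2(x_1)\ge W_1(x_1)$. If $y_1<9$, consider $q^2W_2|_{y=12}-q^2W_1(x_1)$. Its $M$-derivative is $(1+y_1)^{-4/3}-\frac{14}{13}13^{-4/3}>0$, so it suffices to take $M=2^{4/3}$. The first term is then $\frac{14}{13}[12^{-2/3}-(2/13)^{4/3}]>0.1166$. The second is $(y_1-1)/(2y_1^{5/3})<0.1164$, since $y_1>7.1$. ∎

We write

$$\Omega_j^2=W_j(x_j),\qquad \lambda_j^2=-\frac{\partial_x^2W_j(x_j)}{2W_j(x_j)} .$$

The quantities in (1) are $R_s=1/\Omega_1$ and $\lambda=\lambda_1$.

## III. QNMs of 5D electrically charged Bardeen black holes

### A. Gravito-electromagnetic perturbations

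Scalar-type perturbations contain the electromagnetic modes I of [2]. Let $Y$ be a normalized harmonic with $\Delta Y=-k^2Y$, where $k^2=l(l+m-1)$ and $l\geq2$. The gauge is fixed completely and algebraically by

$$\begin{aligned}ds^2={}&-(1+aY)^2(f+\chi Y)\,dt^2+\frac{(dr+bY\,dt)^2}{f+\chi Y}+r^2\,|d\theta+\beta\nabla Y\,dr|^2,\\ P={}&\mathrm{vol}+d\big(\iota_{\xi\nabla Y}\mathrm{vol}\big).\end{aligned}\tag{4}$$

Introduce

$$A=\frac{m-1}{m}(k^2-m)\,r^{m-2},\qquad H=k^2+\frac m2(rf'-2f),\qquad \mathcal H=r^{m-1}H .$$

The background equation gives $\mathcal H'=m(A+B)$. We need $H>0$. This holds at large $l$ whenever $rf'-2f$ is bounded. For (3) it holds for all $l\ge2$, since $H=k^2-3+6y(1-f)/(1+y)$.

Define new variables by

$$\frac{2k^2}{m}\mathcal Hu=mr^{m-1}\chi+2k^2r^mf\beta,\qquad v=\xi-u,\qquad \Theta=\frac{Au-Bv}{\mathcal H}.\tag{5}$$

The Appendix shows that the quadratic Lagrangian, divided by $k^2$, reduces to

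$$\frac{r^2}f(A\dot u^2+B\dot v^2)-r^2f\big[A(u'+m\Theta)^2+B(v'-m\Theta)^2\big]-k^2\Big[\kappa Bv^2+2r\mathcal H\Theta^2-\frac{m-2}mAu^2\Big].\tag{6}$$

Thus $\Psi=(r\sqrt A\,u,\;r\sqrt B\,v)^T$, with time dependence $e^{-i\omega t}$, satisfies

$$\partial_x^2\Psi+(\omega^2-V)\Psi=0,\qquad V=k^2W_1\Big[\operatorname{diag}\Big(\frac{2-m}m,\kappa\Big)+2\Pi\Big]+f(f\mathsf S)'+f^2\mathsf S^2,\tag{7}$$

where

$$\Pi=\frac r{\mathcal H}\begin{pmatrix}A&-\sqrt{AB}\\-\sqrt{AB}&B\end{pmatrix},\qquad \mathsf S=\frac1r\Big[\operatorname{diag}\Big(\frac m2,\,1-\frac{m\kappa}2\Big)-m\Pi\Big].$$

For $m=2$, this reproduces Eq. (46) of Moreno and Sarbach [5].

With $h=1/k$, expansion of $\Pi$ gives

$$h^2V=\begin{pmatrix}W_1&hc\\hc&W_2\end{pmatrix}+O(h^2W_1),\qquad c=-2\sqrt{\frac{m-1}m\,\sigma r^2}\;W_1 .\tag{8}$$

The remainder has a complete expansion in $h$.

For (3), these statements hold uniformly in a complex region $|\operatorname{Im}x|\le\epsilon_0(1+|\operatorname{Re}x|)$. Indeed, $r$ is holomorphic in $e^{f'(r_h)x}$ near the horizon, and $x=r+O(1/r)$ at infinity.

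Let $\mathcal O_\pm$ be the two-dimensional spaces of solutions behaving as $e^{\pm i\omega x}$ for $x\to\pm\infty$. Since $V$ is integrable along rays, their continuations to small negative $\arg\omega$ consist of the solutions decaying along $x\propto\pm(1+i\epsilon)$. A QNM is a frequency at which $\mathcal O_+\cap\mathcal O_-\neq0$.

From now on, primes denote $\partial_x$.

### B. The spectrum

Suppose $q>q_1$. By Lemma 1 there is a unique $x_t\in(x_\times,x_2)$ with $W_2(x_t)=\Omega_1^2$. On $(x_1,x_t)$ put $p=[\Omega_1^2-\max(W_1,W_2)]^{1/2}$, and define the real constants

$$\mathcal S=2\int_{x_1}^{x_t}p\,dx,\qquad \tau=\lim_{\epsilon\to0}\Big[2\Omega_1\lambda_1\int_{x_1+\epsilon}^{x_t}\frac{dx}p+\ln(2\Omega_1\lambda_1\epsilon^2)\Big],$$

$$\mathcal C=\frac{\pi c^2}{p\,(W_2-W_1)'}\bigg|_{x_\times}=\frac{56\pi}{15}\,\frac{1-f}{r\,p}\bigg|_{x_\times}>0 .$$

**Theorem.** Fix $q$ and an integer $R\ge2$. For $j=1$ or $2$, write $\omega=k\Omega_j+\lambda_jz$, where $k^2=l(l+2)$. For all sufficiently large $l$, the following lists contain exactly the scalar-type QNMs with $|\operatorname{Re}z|,|\operatorname{Im}z|\le R$.

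**(a)** For $j=2$ and every charge, $z=-i(n+\frac12)+O(1/k)$ with $n=0,\dots,R-1$.

**(b)** For $j=1$ and $q<q_1$, the same formula holds.

**(c)** For $j=1$ and $q>q_1$, there is one mode at

$$z=-\frac i2-\frac{\mathcal C\,e^{\tau/2}}{\sqrt{2\pi k}}\,e^{i(k\mathcal S+\pi/4)}+O\Big(\frac{\ln k}k\Big).\tag{9}$$

The others are the members, lying in the window, of a sequence

$$z_n=-i+\frac{2\pi n-k\mathcal S}{\ln k}+O\Big(\frac1{\ln k}\Big),\qquad z_{n+1}-z_n=\frac{2\pi+o(1)}{\ln k},\qquad n\in\mathbb Z .\tag{10}$$

Their number is $(R/\pi)\ln k+O(1)$. In particular, there is no QNM near $z=-3i/2,\,-5i/2,\dots$

Damped outgoing waves can amplify small errors by powers of $k$. The proof therefore controls the approximations to arbitrary order.

### C. WKB approximation with error control

Write $\omega=k\Omega+\delta$, where $\Omega$ is $\Omega_1$ or $\Omega_2$ and $\delta$ is bounded. Then

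$$E=h^2\omega^2=\Omega^2+hE_1+h^2\delta^2,\qquad E_1=2\Omega\delta .$$

Put $Q_j=\Omega^2-W_j$ and $p_j=\sqrt{Q_j}$. All constructions below are holomorphic in $\delta$. The integer $N$ is arbitrary, and the exponents $C$ do not depend on it.

The first lemma adapts the Langer–Olver ansatz [14] to our system.

**Lemma 2.** Let $I$ be a compact interval not containing $x_\times$. Suppose each $Q_j$ has at most one zero in $I$, either simple or at $x_j$. In a complex neighbourhood of $I$, a matrix $1+O(h)$ transforms the first-order system for $(\Psi,h\Psi')$, up to a remainder $O(h^N)$, into two uncoupled equations. Their solutions are

$$\varphi_j=\zeta'^{-1/2}U(\zeta),\qquad h^2U_{\zeta\zeta}+J(\zeta)U=0,\qquad \zeta=\zeta_0+h\zeta_1 .$$

Here $J=\pm1$ if there is no zero, and $J=\pm\zeta$ for a simple zero. For a double zero, $J=\zeta^2+2h\nu$ with $\nu=\delta/\lambda_j+O(h)$.

*Proof.* Choose $\zeta_0$ analytic and increasing, with $\zeta_0'^2J(\zeta_0)|_{h=0}=Q_j$. Let $\mathcal T\eta=2Q_j\eta'+Q_j'\eta$. The equation $\mathcal T\eta=g$ has the analytic solution

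$$\eta=Q_j^{-1/2}\int \frac{g\,dx}{2Q_j^{1/2}},$$

integrated from the zero if there is one. At a double zero this requires $g(x_j)=0$.

Determine $\zeta_1$ from

$$\mathcal T(\zeta_1/\zeta_0')=E_1-2\nu_0\zeta_0'^2,\tag{11}$$

omitting the last term unless the zero is double. In that case $\zeta_0'(x_j)^2=\Omega\lambda_j$, so solvability gives $\nu_0=\delta/\lambda_j$. Now $h^2\varphi_j''+\tilde Q\varphi_j=0$ with $\tilde Q=Q_j+hE_1+O(h^2)$.

The ansatz $\Psi=\alpha\varphi_j+h\eta\varphi_j'$, with vector coefficients, solves (7) if

$$\mathsf M\alpha=h^2\alpha''-h(2\tilde Q\eta'+\tilde Q'\eta),\qquad \mathsf M\eta=h^2\eta''+2h\alpha',\qquad \mathsf M=h^2V-E+\tilde Q .$$

The $jj$ entry of $\mathsf M$ is $O(h^2)$. The other diagonal entry is $\pm(W_2-W_1)+O(h^2)$, which is invertible near $I$.

Expand $\alpha,\eta,\nu$ in $h$, starting with $\alpha_0=e_j$ and $\eta_0=0$. At order $h^i$, the other components of $\alpha_i,\eta_i$ follow by division. At order $h^{i+1}$, their $j$th components satisfy

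$$\alpha_i'=\text{known},\qquad \mathcal T\eta_i=\text{known}-2\nu_i\zeta_0'^2 .$$

At a double zero, solvability fixes $\nu_i$. Truncating at order $N$ for $j=1,2$ gives the transformation. ∎

We represent a two-dimensional solution space by the exterior product of two basis vectors $(\Psi,h\Psi')$.

**Lemma 3.** Let $X$ be the right end of such an interval $I$, with $Q_j(X)\ne0$. If $Q_j$ has a simple zero in $I$, assume $Q_j(X)<0$. Assume also that $W_j'<0$ at every zero of $Q_j$ beyond $X$.

Let $Z_j$ be the vector obtained from the model solution that is right-moving, or decaying to the right, near $X$. Then on $I$ the space $\mathcal O_+$ is represented by

$$Z_1\wedge Z_2+O\big(h^{N-C}|Z_1||Z_2|\big).$$

The mirror statement holds for $\mathcal O_-$.

*Proof.* Choose $s_0$ so that both $W_j$ decrease and are below $\Omega^2/2$ beyond $X+s_0$. Consider the contour $x(s)=X+s+i\epsilon\gamma(s)$, where $\gamma=e^{Ks}-1$ for $s\le s_0$ and $\gamma$ continues linearly afterwards. Taylor expansion and Cauchy's estimates give, uniformly in $s\ge0$,

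$$\dot x^2Q_j(x(s))=Q_j+i\epsilon\,(2\dot\gamma Q_j-\gamma W_j')+O(\epsilon^2),$$

with the right side evaluated at $X+s$.

For large $K$, the bracket is bounded below by a positive constant wherever $Q_j\geq0$. Near the zeros and for $s\ge s_0$ this follows from $W_j'<0$. Elsewhere it follows from $\dot\gamma\ge K\gamma$. For small $\epsilon$, therefore, $\dot x^2Q_j$ stays away from $[0,\infty)$. We can choose the roots so that $\operatorname{Im}(p_j\dot x)$ has a positive lower bound.

Let $\mathsf p=\operatorname{diag}(p_1,p_2)$. Solutions of $h\Psi'=\mathsf K\Psi$ solve (7) when

$$h\mathsf K'+\mathsf K^2=h^2V-E .\tag{12}$$

For $\mathsf K=i\mathsf p+\mathsf n$ this reads $h\mathsf n'=-i(\mathsf{pn}+\mathsf{np})-\mathsf n^2+O(h)$. Integrated inward from $s=\infty$, it is a contraction on a ball of radius $O(h)$ in the supremum norm. The resulting solutions $\Psi$ decay along the contour, so they span $\mathcal O_+$.

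Take a fixed point $X'\ne X$ of the contour close to $X$. Complete $Z_j$ by a model solution $\tilde Z_j$ with the opposite exponential behaviour, and normalize all four vectors to size one at $X'$. By the preceding paragraph, $\mathcal O_+$ is represented there by $Z_1\wedge Z_2$ plus $O(h)$ multiples of the other basis bivectors.

Now follow the contour from $X'$ to $X$, and then move leftward along $I$. Put $\Phi_j=k\int|\operatorname{Im}(p_j\,dx)|$ along this path. The asymptotics of exponential, Airy and parabolic cylinder functions give

$$|Z_j|\lesssim h^{-C}e^{\Phi_j},\qquad |\tilde Z_j|\lesssim h^{-C}e^{-\Phi_j}.$$

Their constant Wronskians give corresponding lower bounds.

Thus the model propagator on bivectors is bounded by $h^{-C}$ times the increase of $e^{\Phi_1+\Phi_2}$. By Gronwall's inequality, the remainder in Lemma 2 causes a relative error $O(h^{N-C})$. The other basis bivectors are exponentially suppressed on $I$, because both $\Phi_j$ are at least of order $k$ there. ∎

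### D. The two ladders

For (a) and (b), take a small interval around $x_j$. By Lemma 1, the hypotheses of Lemma 3 hold at both ends. In (a), $Q_1>0$ everywhere. In (b), $Q_2$ is negative at $x_1$ and has one simple zero on each side.

With $\hat\zeta=\sqrt{2k}\,\zeta$, the outgoing solutions in channel $j$ are the parabolic cylinder functions

$$D_{i\nu-1/2}(\pm e^{-i\pi/4}\hat\zeta).$$

Their Wronskian is a nonzero multiple of $1/\Gamma(\frac12-i\nu)$ [15]. The two solutions in the other channel are opposite exponentials and are uniformly independent.

The QNM condition is that the exterior product of the two bivectors vanishes. It therefore becomes

$$1/\Gamma(\tfrac12-i\nu)=O(h^{N-C}).$$

Since $\nu=z+O(h)$, Rouché's theorem proves (a) and (b).

### E. Graviton–photon conversion

For (c), choose $x_1<x_L<x_\times<x_R<x_t$. Both $Q_j$ are positive on $[x_L,x_R]$. We first cross this interval and then impose the boundary conditions.

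**Transfer matrix.** The map $\mathsf n\mapsto\mathsf{pn}+\mathsf{np}$ is invertible here, including at $x_\times$. Hence (12) has formal solutions $\mathsf K^\pm=\pm i\mathsf p+h\mathsf K_1^\pm+\cdots$, with

$$(\mathsf K_1^\pm)_{jj}=\frac{-p_j'\pm iE_1}{2p_j},\qquad (\mathsf K_1^\pm)_{12}=(\mathsf K_1^\pm)_{21}=\frac{\mp ic}{p_1+p_2}.$$

Truncate them at order $N$ and decompose

$$\Psi=\Psi^++\Psi^-,\qquad h\Psi'=\mathsf K^+\Psi^++\mathsf K^-\Psi^- .$$

Then $h(\Psi^\pm)'=\mathsf K^\pm\Psi^\pm$ up to $O(h^N)$.

Near $x_L$ and $x_R$, each right-moving WKB series from Lemma 2 lies in the $+$ summand up to $O(h^{N-C})$. Indeed, the equation for its $-$ component has the invertible leading symbol $i(p_j+\mathsf p)$, so that component vanishes order by order. The same holds for left-moving waves.

Define amplitudes by

$$\Psi_j^\pm=a_j^\pm p_j^{-1/2}e^{\pm i\theta_j},\qquad \theta_j=\int_{x_\times}^x\Big(kp_j+\frac{E_1}{2p_j}\Big)dx .$$

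Up to the negligible mixing of the two signs, $(a^\pm)'=(\mathsf B^\pm+O(h))a^\pm$. Here $\mathsf B^\pm$ is off-diagonal, with

$$\mathsf B_{12}^\pm=\frac{\mp ic\sqrt{p_1/p_2}}{p_1+p_2}\,e^{\pm i(\theta_2-\theta_1)},$$

and $\mathsf B_{21}^\pm$ follows by exchanging the indices. The phase has one stationary point, at $x_\times$, and it is nondegenerate. Consequently

$$\int_{x_L}^x\mathsf B^\pm-\mathbf 1_{x>x_\times}\int_{x_L}^{x_R}\mathsf B^\pm=O\Big(\min\Big\{h^{1/2},\frac h{|x-x_\times|}\Big\}\Big).$$

The right side has integral $O(h\ln k)$. Integrating by parts in the integral equation for $a^\pm$, and using $a^\pm(x_\times)=(1+O(h^{1/2}))a^\pm(x_L)$, gives the transfer matrices

$$T^\pm=1+\int_{x_L}^{x_R}\mathsf B^\pm dx+O(h\ln k).$$

At $x_\times$ we have $(p_1-p_2)'=(W_2-W_1)'/(2p)>0$ and $c<0$. Stationary phase therefore yields

$$T^+_{21}=i\,e^{i\pi/4}\sqrt{\mathcal Ch}+O(h\ln k),\qquad T^-_{12}=-i\,e^{i\pi/4}\sqrt{\mathcal Ch}+O(h\ln k).\tag{13}$$

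**Boundary conditions.** Below, $e_j^\pm$ denotes a vector in the $\pm$ summand that equals the $j$th unit amplitude vector up to $O(h)$.

On the right, apply Lemma 3 to an interval ending between $x_t$ and $x_2$. Channel 1 carries a right-moving wave. Channel 2 carries an Airy function, proportional to $\cos(\theta_2(x_t)-\theta_2-\pi/4)$ at leading order. Thus at $x_R$, up to $O(h^{N-C})$,

$$\mathcal O_+\simeq e_1^+\wedge(e_2^++\varrho\,e_2^-),\qquad \varrho=-i\,e^{2i\theta_2(x_t)}(1+O(h)).\tag{14}$$

On the left, use an interval starting just left of $x_1$. Channel 2 carries a left-moving wave, and channel 1 carries $D_{i\nu-1/2}(e^{3\pi i/4}\hat\zeta)$. For large positive $\hat\zeta$, the latter is proportional to [15, §12.9]

$$\hat\zeta^{-1/2}\big[e^{i\phi}+iG(\nu)e^{-i\phi}\big],\qquad \phi=\frac{\hat\zeta^2}4+\nu\ln\hat\zeta,\qquad G(\nu)=\frac{\sqrt{2\pi}\,e^{\pi\nu/2}}{\Gamma(\frac12-i\nu)} .\tag{15}$$

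Each exponential is multiplied by an asymptotic series $1+O(\hat\zeta^{-2})$.

Equation (11) gives $\zeta_0\zeta_1=z\int_{x_1}^x(\Omega_1\lambda_1/p_1-\zeta_0'/\zeta_0)\,dx$. Hence $\phi=\theta_1+\vartheta+O(h\ln k)$, where the constant $\vartheta$ satisfies

$$2\vartheta+2\theta_2(x_t)=k\mathcal S+z\ln k+\tau z .\tag{16}$$

Thus at $x_L$, again up to $O(h^{N-C})$,

$$\mathcal O_-\simeq\big[e^{2i\vartheta}(1+O(h\ln k))\,e_1^++iG(\nu)\,e_1^-\big]\wedge e_2^- .\tag{17}$$

**Quantization.** Transport (17) with $T^\pm$ and take its exterior product with (14). Only terms with two factors of each sign survive. They give

$$iG(\nu)\,(1+O(h\ln k))+e^{2i\vartheta}\varrho\,T^+_{21}T^-_{12}\,(1+O(h^{1/2}\ln k))+O(h^{N-C})=0 .$$

By (13), $T^+_{21}T^-_{12}=i\mathcal Ch\,(1+O(h^{1/2}\ln k))$. Taking $N$ large and using (16), we find that the QNMs are exactly the solutions of

$$\boxed{\,G(z)+O(1/k)=i\,\mathcal C\,k^{iz-1}e^{i(k\mathcal S+\tau z)}\big[1+O(k^{-1/2}\ln k)\big].\,}\tag{18}$$

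The error terms are holomorphic and uniform on a slightly larger window. The right side has size $k^{-1-\operatorname{Im}z}$, so there are three cases.

1. For $\operatorname{Im}z\ge-3/4$, the right side is $O(k^{-1/4})$. Rouché's theorem gives one root, at $z=-i/2+O(k^{-1/4})$. Substituting back and using $G'(-i/2)=-i\sqrt{2\pi}\,e^{-i\pi/4}$ gives (9).

2. For $\operatorname{Im}z\le-5/4$, the right side diverges while the left side is bounded. There are no roots.

3. In between, $G$ has no zeros. Fix a branch of $\Lambda(z)=\ln[i\mathcal Ce^{i\tau z}/G(z)]$. Then (18) becomes
$$z=-i+\frac{2\pi n-k\mathcal S}{\ln k}+\frac{i\,[\Lambda(z)+o(1)]}{\ln k},\qquad n\in\mathbb Z .$$
For each relevant $n$, Cauchy's estimate shows that this is a contraction. It has exactly one root, and these roots satisfy (10).

This completes the proof of the Theorem. ∎

### F. Growing modes

By (8), $h^2(-\partial_x^2+V)$ is bounded below by $\min(0,\inf W_2)-O(h)$. Its essential spectrum is $[0,\infty)$.

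Suppose $\kappa<0$ somewhere outside the horizon. A test function $(0,\psi)$ supported near the minimum of $W_2$ shows that the bottom of the spectrum tends to $\min W_2<0$. For every large $l$ there is therefore a growing mode with

$$\omega=ik\big(\sqrt{-\min W_2}+o(1)\big).\tag{19}$$

Conversely, if $\kappa$ has a positive lower bound, then $V\geq0$ at large $l$ and no such mode exists.

For (3), $\kappa$ is negative when $y<3/2$. This region extends outside the horizon exactly when $M<(25/6)^{2/3}$, that is, when

$$q>q_2=(6/25)^{1/3}\sqrt\mu\approx0.6214\sqrt\mu .$$

The mechanism is the four-dimensional one of [5], and the argument works in every dimension. Reference [9] asks whether higher-dimensional regular black holes have well-posed dynamics when the cusp of their Lagrangian lies outside the horizon. That cusp is the zero of $\kappa$. The growth rates (19) are unbounded in $l$, so the linearized problem is ill posed in this case.

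## IV. Scattering and greybody factors

With two channels, the greybody factors are the eigenvalues of $\mathsf t^\dagger\mathsf t$, where $\mathsf t$ is the transmission matrix. They do not depend on the direction of incidence.

**Corollary.** Let $q>q_1$ and $\omega=k\Omega_1+\lambda_1z$, with $z$ real and bounded. As $l\to\infty$, the two greybody factors tend to $(1+e^{-2\pi z})^{-1}$ and $0$.

*Proof.* Since $T^\pm=1+o(1)$, Eq. (14) shows that $\mathcal O_+$ has a basis at $x_L$ of the form

$$e_1^++o(1),\qquad e_2^++\varrho e_2^-+o(1),\qquad |\varrho|=1+o(1).$$

In this basis the conserved flux form is $\operatorname{diag}(1,0)+o(1)$.

Continue these solutions to the left of $x_1$ with Lemma 2. For real $z$ the connection coefficients are bounded, and $|G(z)|^2=1+e^{2\pi z}$. The model barrier (15) therefore transmits the fraction $1-|G(z)|^{-2}=(1+e^{-2\pi z})^{-1}$ in either direction.

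Waves incident from the horizon form the complex conjugate of $\mathcal O_-$, which Lemma 3 identifies with the right-moving waves. The incident flux form is thus $\operatorname{diag}(1+e^{-2\pi z},1)+o(1)$. The greybody factors are the eigenvalues of the first form relative to the second. ∎

The leading greybody factor therefore retains the form predicted by the shadow, even though the overtones have disappeared.

## V. Connection between shadow radius and QNMs

Since $k=l+1+O(1/l)$, part (b) of the Theorem proves (1) for the coupled gravitational modes when $q<q_1$.

Part (a) shows that the electromagnetic modes I measure a different radius, $R_\gamma=1/\Omega_2$. This is the critical ratio of angular momentum to energy for optical rays. Lemma 1 gives $R_\gamma<R_s$ for every nonzero charge, and (3) gives $R_\gamma/R_s\to\sqrt3/2$ as $q\to0$. At large $l$ these modes therefore oscillate faster than a test scalar field, which reverses the ordering found in [2]. The difference persists as $q\to0$ because the Lagrangian has no Maxwell limit.

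Part (c) has a simple ray interpretation. A graviton leaves its circular orbit and converts into a photon at $x_\times$. The photon reflects at $x_t$, converts back, and returns to the orbit. The two conversions multiply the amplitude by $\mathcal C/k$, and the round trip lasts about $(\ln k)/\lambda_1$. Repeated trips therefore decay at the rate $\lambda_1$. The fundamental mode decays at the slower rate $\lambda_1/2$ and survives. The overtones would decay at rates of at least $3\lambda_1/2$, and they are replaced by the line (10).

The correction (9) is larger than the $O(1/l)$ term of the barrier-top WKB expansion. It also depends on the geometry between the two circular orbits. Thus, for $q>q_1$, that expansion fails at its first correction.

## VI. Conclusion

We have derived the coupled scalar-type equations of nonlinear electrodynamics in every dimension and determined their eikonal spectrum near both barrier tops of the 5D Bardeen black hole. The outcome depends on the charge:

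| Charge | Electromagnetic branch | Gravitational branch | Growing modes at large $l$ |
|---|---|---|---|
| $0<q<q_1$ | ladder set by $R_\gamma$ | ladder set by $R_s$ | none |
| $q_1<q<q_2$ | ladder set by $R_\gamma$ | fundamental mode and the line (10) | none |
| $q_2<q<2^{-2/3}\sqrt\mu$ | ladder set by $R_\gamma$ | fundamental mode and the line (10) | rate proportional to $l$ |

These results are asymptotic in $l$. The two barrier tops are close in height when $q>q_1$, so $\mathcal C$ is large, and we expect (9) and (10) to become accurate only at high multipoles. We have not treated vector-type perturbations, the gravitational branch at $q=q_1$, or low-multipole stability.

## Appendix: Reduction of the action

Here primes denote $\partial_r$, and $\simeq$ denotes equality up to total derivatives. The gauge (4) and the constraint reduction follow the four-dimensional methods of [16].

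Put $e=1+aY$, $F=f+\chi Y$, $\beta_{ij}=\beta\nabla_i\nabla_jY$, $\bar\beta=\beta^i{}_i$ and $\partial_\perp=\partial_r-\beta\nabla Y\cdot\nabla$. The Gauss equation for the spheres turns the spatial curvature term of the ADM action into

$$\begin{aligned}r^m\Big\{&e\Big[\frac{m(m-1)(1+F)}{r^2}-\frac{2(m-1)F\bar\beta}r+F(\bar\beta^2-\beta_{ij}\beta^{ij})\Big]\\&+\Big(\frac mr-\bar\beta\Big)(2F\partial_\perp e+e\,\partial_\perp F)\Big\}+2r^{m-2}\nabla(e\sqrt F)\cdot\nabla F^{-1/2}.\end{aligned}$$

To first order, the radial, angular and mixed orthonormal components of the extrinsic curvature, multiplied by the lapse, are

$$\Big(\frac{f'b-\dot\chi}{2f}-b'\Big)Y,\qquad -\frac{bY}r\delta_{ij},\qquad \frac{\sqrt f}{2r}\Big(r^2\dot\beta-\frac bf\Big)\nabla_iY .$$

To second order,

$$r^m|P|=1-k^2\xi Y+\tfrac12r^2|\nabla Y|^2\big[f(\xi'-\beta)^2-\dot\xi^2/f\big].$$

Integrating over the sphere, with $\int|\nabla\nabla Y|^2=k^2(k^2-m+1)$, gives the quadratic Lagrangian $-a\mathcal E+L_K+k^2L_P$, where

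$$\mathcal E=(mr^{m-1}\chi+2k^2r^mf\beta)'-k^2r^{m-1}(rf'-2f)\beta+\frac{k^2r^{m-2}\chi}f-2k^2B\xi,$$

$$L_K=-\frac{mr^{m-1}b\dot\chi}{f^2}+\frac{k^2r^{m-2}}2\Big(r^2\dot\beta-\frac bf\Big)^2+\frac{k^2r^2B\dot\xi^2}f,$$

$$L_P=r^2\beta(r^{m-2}\chi)'+(m-1)r^mf\beta^2-\frac{r^{m-2}\chi^2}{2f^2}-r^2fB(\xi'-\beta)^2-k^2\kappa B\xi^2 .$$

With (5), the constraint $\mathcal E=0$ is solved by

$$\beta=u'+m\Theta+\frac{k^2u}{mrf},\qquad \chi=-\frac{2k^2}mfw,\qquad w=r\beta-\frac{Hu}{mf}.$$

Eliminating the auxiliary field $b$ and using $\mathcal H'=m(A+B)$ gives

$$\frac{L_K}{k^2}=\frac{2r\mathcal H}{mf}\dot w\dot u+\frac{r^2B}f\dot\xi^2\simeq\frac{r^2}f(A\dot u^2+B\dot v^2).$$

In $L_P$, integrate the first term by parts and eliminate $u'$ in favour of $w$. The first three terms become

$$-r^2fA\beta^2+\frac{k^2w}m\Big(2B\xi-\frac{\mathcal Hf'u}{mf}\Big)+\frac{(m-1)k^2r^{m-2}H^2u^2}{m^3f}.$$

Substituting $\beta$ and $\xi'-\beta=v'-m\Theta-k^2u/(mrf)$ gives

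$$L_P\simeq-r^2f\big[A(u'+m\Theta)^2+B(v'-m\Theta)^2\big]-k^2\kappa B\xi^2+k^2\Xi,$$

where

$$\begin{aligned}\Xi={}&-\frac{2ru}m\big[A(u'+m\Theta)-B(v'-m\Theta)\big]+\frac wm\Big(2B\xi-\frac{\mathcal Hf'u}{mf}\Big)\\&+\Big[\frac{m-1}mr^{m-2}H^2-k^2(A+B)\Big]\frac{u^2}{m^2f}.\end{aligned}$$

Insert $w=r(u'+m\Theta)-(rf'-2f)u/(2f)$. The terms containing $\Theta$ sum to

$$-2r\mathcal H\Theta^2-\frac{rf'}{mf}(Au-Bv)u .$$

Integrate the terms containing $u'$ and $v'$ by parts, using $rB'=-m\kappa B$ and $H'=\frac m2(rf''-f')$. All inverse powers of $f$ cancel, leaving

$$\Xi\simeq-2r\mathcal H\Theta^2+\kappa B(u^2+2uv)+\frac{m-2}mAu^2 .$$

Since $\xi=u+v$, this proves (6).
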